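\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{open}{Open Problem}
\newcommand{\kDP}{\textsf{$k$-DP}}
\newcommand{\kDSP}{\textsf{$k$-DSP}}
\newcommand{\CSP}{\textsf{$H$-CSP}}
\newcommand{\eps}{\varepsilon}

\title{Tight Reductions to Disjoint Paths in DAGs\\ and Disjoint Shortest Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \textsf{$k$-Disjoint Paths} problem (\kDP) asks whether $k$ given pairs of vertices in an $n$-vertex graph can be joined by vertex-disjoint paths. In \textsf{$k$-Disjoint Shortest Paths} (\kDSP), each path must also be a shortest path. For constant $k$, dynamic programming solves both problems in $O(n^{k+1})$ time in directed acyclic graphs (DAGs), and solves \kDSP{} in $n^{O(k\log k)}$ time in general graphs. Earlier reductions account for an exponent of at most $k/2$.

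We give reductions that account for both exponents. A binary constraint system of bounded degree with $N$ variables and cutwidth $w$ can be encoded by $w+O(N/\log N)$ disjoint paths in a DAG. It can also be encoded by only $O(N/\log N)$ disjoint shortest paths in an unweighted undirected graph.

We deduce, unconditionally, that monotone circuits need size $n^{k-o(k)}$ for \kDP{} in DAGs and $n^{\Omega(k\log k)}$ for \kDSP{} in undirected graphs. These bounds match the dynamic programs. For unrestricted algorithms we show that exponent $(1-\eps)k$ in DAGs, or exponent $O(k)$ in undirected graphs, would give simulations of nondeterministic machines well beyond those that came from the refutation of the Exponential Time Hypothesis.

Finally, for every $k\ge3$, we show that \kDSP{} in weighted directed graphs needs $n^{2k-1-o(1)}$ time under either the Orthogonal Vectors Hypothesis for $2k-1$ lists or the Primal Pathwidth SETH. Under either assumption, directed graphs are thus strictly harder than DAGs for every $k\ge3$.
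\end{abstract}

\section{Introduction}

An instance of \textsf{$k$-Disjoint Paths} (\kDP) is a graph with $n$ vertices, $m$ edges, and terminal pairs $(s_1,t_1),\dots,(s_k,t_k)$. The goal is to decide whether there are pairwise vertex-disjoint $(s_i,t_i)$-paths. In \textsf{$k$-Disjoint Shortest Paths} (\kDSP), introduced by Eilam-Tzoreff \cite{ET98}, edges have positive lengths and each path must be a shortest path between its terminals.

In DAGs, the 1980 algorithm of Fortune, Hopcroft, and Wyllie \cite{FHW80} solves both problems in $O(mn^{k-1})$ time. Cao, Qi, and Wang \cite{CQW26a} recently lowered this to $O(m+n^{k-3+\omega+\eps})$, where $\omega$ is the matrix multiplication exponent. The exponent is still $k-O(1)$. In undirected graphs, Lochet \cite{Loc21} proved that \kDSP{} is polynomial for each constant $k$, and three recent papers do the same for all directed graphs \cite{Ami26,CQW26b,LRS26}. The best bound among these is $n^{O(k\log k)}$, sketched by Lochet, Ramanujan, and Saurabh \cite{LRS26}.

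The remaining question is the value of the exponent, and here the lower bounds are far behind. The strongest ones we know start from clique detection \cite{Sli10,Chi21,BNRZ21,AVW24,CTW24}. Even if exhaustive search were optimal for cliques, they would give an exponent of at most $k/2$ for \kDSP, and less for \kDP. Akmal, Vassilevska Williams, and Wein \cite[Section 7]{AVW24} drew attention to this gap. They asked how far the DAG algorithm can be improved, whether \kDP{} is easier than \kDSP{} in DAGs, and whether a lower bound can separate undirected graphs from DAGs.

We address these questions by reducing from sparse constraint systems. Let $H$ be a graph on $N$ vertices. An instance of \CSP{} is a number $D$ and a relation $R_{uv}\subseteq[D]^2$ for each edge $uv$ of $H$. The task is to decide whether some $\sigma\colon V(H)\to[D]$ has $(\sigma(u),\sigma(v))\in R_{uv}$ for all edges. This problem is also called colorful subgraph isomorphism \cite{Mar10}. An order of $V(H)$ has \emph{cutwidth} at most $w$ if at most $w$ edges leave each prefix. Dynamic programming along such an order solves \CSP{} in $O(ND^{w+1})$ time.

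Our main results are the following two reductions. In both, $H$ has maximum degree bounded by a constant $\Delta$.

\begin{theorem}\label{thm:dag}
Given an order of $H$ of cutwidth $w$, there is a $\mathrm{poly}(N,D)$ time reduction from \CSP{} to \kDP{} on DAGs with $O(ND)$ vertices, where $k=w+O(N/\log N)$.
\end{theorem}

\begin{theorem}\label{thm:undir}
There is a $\mathrm{poly}(N,D)$ time reduction from \CSP{} to \kDSP{} on unweighted undirected graphs with $O(D^3N\log N)$ vertices, where $k=O(N/\log N)$.
\end{theorem}

\subsection*{Unconditional Lower Bounds}

A dynamic program that combines table entries by AND and OR is a monotone circuit. In this model the two reductions give tight bounds.

For \kDP, the circuit has an input bit for each possible arc $(i,j)$ with $1\le i<j\le n$. The sources are the first $k$ vertices and the targets are the last $k$. The algorithm of \cite{FHW80} is a monotone circuit of size $O(n^{k+1})$ for this function.

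\begin{theorem}\label{thm:mono-dag}
For each large constant $k$, monotone circuits for \kDP{} on $n$-vertex DAGs have size $\Omega\big(n^{k-O(k/\log^{1/3}k)}\big)$.
\end{theorem}

For \kDSP, adding an edge can destroy a solution, so we give the circuit the distances for free. Fix a graph $G$ with $k$ terminal pairs. The function $\mathrm{DSP}_G$ has an input bit for each edge of $G$. It is true if the selected edges contain disjoint $(s_i,t_i)$-paths that are shortest paths of $G$. With the distances hard-wired, the dynamic program sketched in \cite{LRS26} is a monotone circuit of size $n^{O(k\log k)}$ for $\mathrm{DSP}_G$, even when $G$ is directed.

\begin{theorem}\label{thm:mono-undir}
For each large constant $k$ and all large $n$, there is an unweighted undirected $n$-vertex graph $G$ with $k$ terminal pairs such that monotone circuits for $\mathrm{DSP}_G$ have size $n^{\Omega(k\log k)}$.
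\end{theorem}

\subsection*{Conditional Lower Bounds}

Assumptions about sparse constraint systems need care now that the Exponential Time Hypothesis has been refuted \cite{Ope26,Ant26}. A Boolean system of bounded degree with $N$ variables can be solved in $2^{O(N/\sqrt{\log N})}$ time (see \cite[Section 6]{SS26}). We therefore assume only that dynamic programming is sometimes nearly optimal when the cutwidth is much larger than $N/\log N$. For example, at $w=N/\log^{0.9}N$ an exponent of $N/\sqrt{\log N}$ is far worse than $w$.

\begin{hypothesis}[Sparse Pattern Hypothesis]\label{hyp}
There is a constant $\Delta$ such that for every $\delta>0$, some graph $H$ with $N$ vertices, maximum degree at most $\Delta$, and cutwidth $w\ge N/(\delta\log N)$ admits no $O(D^{(1-\delta)w})$ time algorithm for \CSP.
\end{hypothesis}

\begin{corollary}\label{cor:hyp}
Assume the Sparse Pattern Hypothesis.
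\begin{enumerate}
\item For every $\eps>0$ there are arbitrarily large $k$ such that \kDP{} in DAGs cannot be solved in $O(n^{(1-\eps)k})$ time.
\item For every $c$ there is a $k$ such that \kDSP{} in unweighted undirected graphs cannot be solved in $O(n^{ck})$ time.
\end{enumerate}
\end{corollary}

In DAGs, \kDP{} is a special case of weighted \kDSP{} \cite[Appendix A]{AVW24}. So under this hypothesis, the first part settles Open Problems 5 and 6 of \cite{AVW24} up to lower-order terms in the exponent. The second part answers their Open Problem 4.

Hypothesis~\ref{hyp} is introduced here, and we have not derived it from an established conjecture. For algorithms that work uniformly in $k$, we can state the consequences in terms of Turing machines instead.

\begin{corollary}\label{cor:tm}
Consider a nondeterministic multitape machine with binary work tapes that runs in time $t$ and uses $s\le t$ work cells in total.
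\begin{enumerate}
\item Suppose \kDP{} in DAGs has a $2^{\mathrm{poly}(k)}n^{(1-\eps)k+O(1)}$ time algorithm. If $t=o(s\log s)$, then the machine can be simulated in $2^{(1-\eps+o(1))s}$ time.
\item Suppose \kDSP{} in unweighted undirected graphs has a $2^{\mathrm{poly}(k)}n^{O(k)}$ time algorithm. Then the machine can be simulated in $2^{O(t/\log t)}$ time.
\end{enumerate}
\end{corollary}

To our knowledge, neither conclusion is known. The recent subexponential simulation of nondeterministic machines \cite{SS26} is built on the $\sqrt{\log}$ saving mentioned above.

For general directed graphs we can use established assumptions. In \textsf{$K$-OV} we are given $K$ lists of $M$ vectors in $\{0,1\}^d$, and must pick one vector per list so that every coordinate is zero in some picked vector. The \textsf{$K$-OV} Hypothesis rules out $M^{K-\eps}\mathrm{poly}(d)$ time. The Primal Pathwidth SETH \cite{Lam25} rules out deciding a 3-CNF formula $\varphi$ in $2^{(1-\eps)p}\mathrm{poly}(|\varphi|)$ time, given a width-$p$ path decomposition of its primal graph. We know of no refutation of either.

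\begin{theorem}\label{thm:dir}
Let $k\ge3$ and $0<\eps<1$. Suppose \kDSP{} in directed graphs with $O(n)$ arcs and $B$-bit integer lengths can be solved in $n^{2k-1-\eps}\mathrm{poly}(B)$ time. Then the \textsf{$(2k-1)$-OV} Hypothesis and the Primal Pathwidth SETH are both false.
\end{theorem}

For instance, three disjoint shortest paths then need $n^{5-o(1)}$ time in directed graphs, while $O(n^{\omega+\eps})$ time suffices in DAGs \cite{CQW26a}. Table~\ref{tab} collects the bounds.

\begin{table}[t]
\centering\small
\begin{tabular}{|l|c|c|c|}
\hline
Problem & Dynamic programming & Monotone lower bound & Conditional lower bound\\
\hline
\kDP, DAGs & $k+1$ \cite{FHW80} & $k-o(k)$ & $(1-\eps)k$ (Corollary~\ref{cor:hyp})\\
\kDSP, undirected & $O(k\log k)$ \cite{LRS26} & $\Omega(k\log k)$ & not $O(k)$ (Corollary~\ref{cor:hyp})\\
\kDSP, directed & $O(k\log k)$ \cite{LRS26} & $\Omega(k\log k)$ & $2k-1$ (Theorem~\ref{thm:dir})\\
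\hline
\end{tabular}
\caption{Exponents of $n$. The last two columns are proved in this paper. Lower bounds for undirected graphs also apply to directed graphs.}
\label{tab}
\end{table}

\subsection{Comparison with Previous Reductions}

\paragraph{Gadgets}
Our gadgets are known. In DAGs we use the two-rail gadget of Slivkins \cite{Sli10}, in the vertex-disjoint form of \cite{AVW24}. For shortest paths we use the grid of Bentert, Nichterlein, Renken, and Zschoche \cite{BNRZ21}. What is new is how few paths operate them.

\paragraph{Reusing Paths}
Slivkins spends one path per variable and one per constraint. The covering families of \cite{AVW24} let one path check a sequence of \emph{adjacent} constraints, which saves a factor of about two. We start from this idea, but give each path constraints that are \emph{far apart}. They are chosen by the greedy method used to build graphs of high girth \cite{ES63}. The relation between girth and systems of unique paths is studied in \cite{BHT23}.

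\paragraph{Circuits and Machines}
Our monotone bound for \CSP{} applies the approximation method \cite{Raz85,AB87} to parity constraints \cite{Tse68,CFI92}, guided by a haven \cite{ST93}. Bounds of this kind are familiar from lifting theorems \cite{GGKS18}. We give a direct proof because Theorem~\ref{thm:mono-dag} cannot afford to lose a constant factor in the exponent. The proof of Corollary~\ref{cor:tm} uses the block decomposition of \cite{HPV77}.

\subsection*{Organization}
Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:overview} outlines the ideas. Section~\ref{sec:red} proves the two main reductions, and Section~\ref{sec:lb} derives their consequences. Section~\ref{sec:dir} treats directed graphs and can be read directly after Section~\ref{sec:prelim}. Section~\ref{sec:concl} lists open problems.

\section{Preliminaries}\label{sec:prelim}

\subsubsection*{Notation and Assumptions}
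We write $[a]=\{1,\dots,a\}$, and logarithms are in base two. The pattern $H$ is simple, has no isolated vertices, and has maximum degree at most $\Delta$, where $\Delta\ge2$. Hidden constants may depend on $\Delta$. We can always increase $k$ by adding terminal pairs joined by private edges. Monotone circuits have AND and OR gates of fan-in two, and may use constants.

\subsubsection*{Crossing Gadgets}
Let $R\subseteq[p]\times[q]$. The \emph{crossing gadget} for $R$ consists of a path $\langle r_{x,0},\dots,r_{x,q+1}\rangle$ for each $x\in[p]$, called a \emph{row}, and a path $\langle c_{0,y},\dots,c_{p+1,y}\rangle$ for each $y\in[q]$, called a \emph{column}. We identify $r_{x,y}$ with $c_{x,y}$ for each $(x,y)\in([p]\times[q])\setminus R$. Edges have length one. In the directed version they point along the rows and columns.

\begin{proposition}[Crossing Gadget]\label{prop:cross}
Row $x$ and column $y$ are disjoint if and only if $(x,y)\in R$. Among paths from the start of some row to the end of some row, the shortest are exactly the rows. The same holds for columns.
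\end{proposition}
\begin{proof}
The first claim holds by construction. A row edge changes the second index by one, and a column edge does not change it. So a path from second index $0$ to second index $q+1$ has length at least $q+1$. Equality holds only if it uses no column edge, in which case it is a row. Columns are symmetric.
\end{proof}

\subsubsection*{Sunflowers}
A \emph{$q$-sunflower} is a family of $q$ distinct sets whose pairwise intersections all equal one set, its \emph{core}.

\begin{proposition}[Sunflower Lemma \cite{ER60}]\label{prop:sun}
A family of more than $j!(q-1)^j$ sets of size $j$ contains a $q$-sunflower.
\end{proposition}

\section{Technical Overview}\label{sec:overview}

\subsection{DAGs and Undirected Graphs}

A direct reduction from \CSP{} has $\Theta(N)$ tasks. For each edge of $H$, a path carries a value across the corresponding relation. For each vertex of $H$, a path forces the values on the incident edges to agree. We would like a path that has finished one task to travel along a new \emph{connector} to another task.

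The danger is that two paths which meet in a gadget can trade places, do each other's work incorrectly, and trade back later. A path that leaves its intended route and rejoins it closes a cycle in the graph formed by $H$ and the connectors. If every route has $O(L)$ edges, and we can restrict attention to detours with $O(L)$ edges, then this cycle is short. So it is enough to keep connectors off short cycles. For $L$ a small multiple of $\log N$ this can be done greedily, because balls of radius $O(L)$ contain few vertices.

In undirected graphs, long detours are excluded because the paths must be shortest. Each path can then perform about $\log N$ tasks. In DAGs we have no lengths, so we exclude long detours by placing the gadgets in only $L$ layers. The number of paths is then roughly the number of tasks in progress at one layer, which is $w+O(N/\log N)$.

\subsection{Directed Graphs}

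In a directed graph, two paths running in opposite directions can meet any number of times without being able to trade places. We let each path run backwards through a computation, turn around, and run forwards. The two halves store independent data, so $k$ paths provide $2k$ registers. Exponentially growing lengths make it unprofitable to turn around early. One register is kept nearly empty and is moved around to read the others.

\section{Reductions from Sparse Constraint Systems}\label{sec:red}

Throughout this section, set
\[
d=2\Delta+2\qquad\text{and}\qquad L=\max\left\{d,\ \left\lfloor\frac{\log N}{10\log d}\right\rfloor\right\}.
\]
Then $L=\Theta(\log N)$ and $d^{4L+1}=O(N^{0.4})$.

\subsection{Chain Covers}\label{sec:chains}

Let $F$ be a simple graph of maximum degree at most $\Delta$, with its edges oriented. A \emph{task} is a vertex or an edge of $F$. The edge task $(u,v)$ has \emph{entry} $u$ and \emph{exit} $v$. The vertex task $v$ has entry and exit $v$.

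\begin{definition}[Chain Cover]
A \emph{chain cover} is a partition of the tasks into sequences, called \emph{chains}. For each two consecutive tasks of a chain, we add an edge from the exit of the first to the entry of the second, called a \emph{connector}. The \emph{skeleton} is the multigraph formed by $F$ and the connectors. The \emph{route} of a chain is the walk in the skeleton traced by its tasks and connectors.
\end{definition}

A route repeats no edge, and it never has two consecutive edges of $F$. The skeleton has maximum degree at most $d$. Indeed, a vertex meets at most $\Delta$ edges of $F$, at most one connector for each of them, and at most two connectors for its own task.

A \emph{schedule} assigns each task a nonempty interval of $[L]$. We call the elements of $[L]$ \emph{rounds}. The \emph{load} of a schedule is the largest number of intervals that share a round. In the next two lemmas we ignore edge directions, and we count loops and pairs of parallel edges as cycles.

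\begin{lemma}[Greedy Chaining]\label{lem:chain}
Given a schedule of load $\lambda$, we can find in polynomial time a chain cover with at most $\lambda+d^{4L+1}$ chains such that
\begin{enumerate}
\item in each chain, the interval of every task ends before the next interval begins, and
\item every cycle of the skeleton that contains a connector has more than $4L$ edges.
\end{enumerate}
\end{lemma}
\begin{proof}
Start with the skeleton $F$ and no chains. Process the tasks in order of their first rounds. When we process $\tau$, call a chain \emph{busy} if the interval of its last task does not end before that of $\tau$ begins. Call it \emph{near} if the exit of its last task is at distance less than $4L$ from the entry of $\tau$ in the current skeleton. If some chain is neither busy nor near, append $\tau$ to it. Otherwise, open a new chain with $\tau$.

Property 1 is immediate. For property 2, consider the connector on the cycle that was added last. The rest of the cycle was present at that time, so it has at least $4L$ edges.

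It remains to count the chains. The last interval of a busy chain contains the first round of $\tau$, so at most $\lambda-1$ chains are busy. At most $d^{4L}$ vertices are at distance less than $4L$ from the entry of $\tau$, and each is the exit of at most $\Delta+1\le d$ tasks. So at most $d^{4L+1}$ chains are near. Hence a new chain is opened only when fewer than $\lambda+d^{4L+1}$ chains exist.
\end{proof}

\begin{lemma}[Short Detours]\label{lem:detour}
In the cover from Lemma~\ref{lem:chain}, every route $P$ is a simple path with fewer than $2L$ edges. Let $Q\ne P$ be a simple path in the skeleton with the same endpoints and at most $2L$ edges. Then $Q$ has a subpath that lies in $F$, has at least two edges, and joins the two ends of an edge of $F$.
\end{lemma}
\begin{proof}
By property 1, a chain has at most $L$ tasks, so $P$ has at most $2L-1$ edges. If $P$ repeated a vertex, a minimal closed subwalk would be a cycle. This cycle is a loop or has two consecutive edges of $P$, so it contains a connector. This contradicts property 2.

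Since $Q\neq P$, some edge of $Q$ is not on $P$. Extend this edge along $Q$ in both directions until both ends lie on $P$. We obtain a subpath $Q'$ between distinct vertices $x,y$ of $P$ that shares no edge or inner vertex with $P$. Together with the part of $P$ between $x$ and $y$, it forms a cycle with at most $4L$ edges. This cycle has no connector. So that part of $P$ is a single edge of $F$, and $Q'$ lies in $F$. As $F$ is simple, $Q'$ has at least two edges.
\end{proof}

Since routes are simple, the tasks at any one vertex belong to different chains.

\subsubsection*{From Chains to Graphs}

Both reductions build a graph $G$ from such a cover and an instance of \textsf{$F$-CSP}. Each vertex $v$ of $F$ is replaced by a gadget $\Gamma_v$. For every task at $v$, the gadget has a set of \emph{in-ports} and a set of \emph{out-ports}. For an edge task, there is one in-port and one out-port per value in $[D]$. Gadgets are joined by \emph{links}, which come in bundles.
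\begin{enumerate}
\item For each edge task $e=(u,v)$, there is a bundle with one link for each $(x,y)\in R_e$. It goes from out-port $x$ of $e$ in $\Gamma_u$ to in-port $y$ of $e$ in $\Gamma_v$.
\item For each connector between tasks $\tau$ and $\tau'$, a bundle joins all out-ports of $\tau$ at its exit to all in-ports of $\tau'$ at its entry.
\item For the $i$th chain, a bundle joins a new vertex $s_i$ to all in-ports of the first task at its entry. Another bundle joins all out-ports of the last task at its exit to a new vertex $t_i$.
\end{enumerate}
An $(s_i,t_i)$-path \emph{follows its chain} if it uses one link from each bundle of chain $i$, in order, and no other links. Such a path crosses each gadget on the route from an in-port to an out-port of the appropriate task.

\subsection{Disjoint Paths in DAGs}

\paragraph{Construction}
Split the given order of $H$ into $J=\lfloor L/d\rfloor$ consecutive blocks, each of size at most $\lceil N/J\rceil=O(N/\log N)$. Block $j$ owns the rounds $(j-1)d+1,\dots,jd$. Properly color $H$ with the colors $[\Delta+1]$, and give a vertex $v$ of color $c$ in block $j$ the round
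\[\rho(v)=(j-1)d+2c-1.\]
These rounds are odd, and adjacent vertices get different rounds.

Replace each edge $uv$ with $\rho(u)<\rho(v)$ by a directed path $u\to z\to v$, where $z$ is new and $\rho(z)=\rho(u)+1$. Put the equality relation on $(u,z)$ and the relation $R_{uv}$ on $(z,v)$. Call the resulting graph $F$. The new instance is equivalent to the old one.

Schedule each vertex task $v$ of $F$ in round $\rho(v)$, and each edge task $(u,v)$ in the interval $[\rho(u),\rho(v)]$. Consider a round owned by block $j$. The vertices of this block and their incident edges in $H$ give rise to $O(N/\log N)$ tasks. Any other edge of $H$ has a task in this round only if it goes from an earlier block to a later one. There are at most $w$ such edges, and each contributes only its second half. So the load is $w+O(N/\log N)$, and Lemma~\ref{lem:chain} gives a cover with $k=w+O(N/\log N)$ chains.

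Let $v$ be a vertex of $F$ with incident edges $e_1,\dots,e_r$. The gadget $\Gamma_v$ has two directed paths
\[\langle a_0,a_1,\dots,a_{rD}\rangle\qquad\text{and}\qquad\langle b_1,\dots,b_{rD},b_{rD+1}\rangle.\]
It also has the arcs $(a_p,b_p)$ for $p\in[rD]$, and a \emph{skip arc} $(a_{(x-1)r},b_{xr+1})$ for each $x\in[D]$. The vertex task has in-port $a_0$ and out-port $b_{rD+1}$. For the value $x$, the task $e_j$ has in-port $a_{(x-1)r+j}$ and out-port $b_{(x-1)r+j}$.

Add the links as directed arcs to obtain $G$. Every arc of the skeleton increases $\rho$; for connectors this is property 1 of Lemma~\ref{lem:chain}. The gadgets are acyclic, so $G$ is a DAG. It has $O(ND)$ vertices.

\paragraph{Correctness}
We first show that paths cannot stray, and then that the gadgets enforce consistent values.

\begin{lemma}[Paths Follow Chains]\label{lem:follow}
Every $(s_i,t_i)$-path in $G$ follows its chain.
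\end{lemma}
\begin{proof}
The links of the path, other than the first and last, trace a directed path $Q$ in the skeleton with the same endpoints as the route $P$ of chain $i$. Since $\rho$ increases along $Q$, it is simple and has fewer than $L$ edges.

Suppose $Q\ne P$. By Lemma~\ref{lem:detour}, some arc $(u,v)$ of $F$ has its ends joined by a directed path in $F$ with at least two arcs. This path goes from $u$ to $v$, because $\rho(u)<\rho(v)$. But one of $u,v$ is a subdivision vertex. So $(u,v)$ is the only arc of $F$ leaving $u$, or the only arc of $F$ entering $v$. This is a contradiction, so $Q=P$.
\end{proof}

\begin{lemma}[Gadgets Force Equality]\label{lem:equal}
Suppose $\Gamma_v$ contains disjoint paths, one for each task at $v$, each going from an in-port to an out-port of its task. Then all ports used by the edge tasks have the same value $x$. Conversely, such paths exist for every $x\in[D]$.
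\end{lemma}
\begin{proof}
The path of the vertex task has the form $\langle a_0,\dots,a_h,b_{h'},\dots,b_{rD+1}\rangle$. Suppose the path of an edge task goes from $a_p$ to $b_q$. No arc decreases the index, so $p\le q$. Disjointness then gives $h<p\le q<h'$. Thus $(a_h,b_{h'})$ is the skip arc of some $x$, and $(x-1)r<p\le q\le xr$. So both ports have value $x$.

For the converse, route the vertex task over the skip arc of $x$, and route each $e_j$ over the arc $(a_{(x-1)r+j},b_{(x-1)r+j})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dag}]
Suppose $G$ has disjoint $(s_i,t_i)$-paths. By Lemma~\ref{lem:follow}, the hypothesis of Lemma~\ref{lem:equal} holds in each gadget $\Gamma_v$. Let $\sigma(v)$ be the common value there. The path performing an edge task $e=(u,v)$ uses the link for $(\sigma(u),\sigma(v))$, so this pair lies in $R_e$. Hence $\sigma$ is a solution.

Conversely, given a solution $\sigma$, take in each $\Gamma_v$ the disjoint paths for the value $\sigma(v)$. The links needed to join these pieces along the chains all exist, so we obtain disjoint $(s_i,t_i)$-paths.
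\end{proof}

\subsection{Disjoint Shortest Paths in Undirected Graphs}

\paragraph{Construction}
We may assume that every relation is nonempty, as otherwise there is no solution. Let $F$ be $H$ with an arbitrary orientation. Spread its $O(N)$ tasks evenly over the $L$ rounds, giving each task a single round. The load is $O(N/\log N)$, so Lemma~\ref{lem:chain} gives a cover with $k=O(N/\log N)$ chains.

Let $\Gamma_v$ be an undirected crossing gadget. It has a row $(e,x)$ for each edge $e$ at $v$ and $x\in[D]$, and a column for each $y\in[D]$. Row $(e,x)$ is disjoint from column $y$ exactly when $x=y$. The ports of the task $e$ for the value $x$ are the start and end of row $(e,x)$. The ports of the vertex task are the starts and ends of the columns.

Add the links as undirected edges of length $W=2L(\Delta D+1)+1$ to obtain $G$.

\paragraph{Correctness}
Call an $(s_i,t_i)$-path \emph{straight} if it follows its chain and crosses each gadget along a single row or column.

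\begin{lemma}[Shortest Paths are Straight]\label{lem:straight}
The shortest $(s_i,t_i)$-paths in $G$ are exactly the straight ones.
\end{lemma}
\begin{proof}
Let $P$ be the route of chain $i$, and let $p<2L$ be its number of edges. It is the unique shortest path between its endpoints in the skeleton, since by Lemma~\ref{lem:detour} any other shortest path could be shortened.

Straight paths exist, because relations are nonempty and connector bundles are complete. They all have the same length. Each uses $p+2$ links, and at most $2L$ rows or columns, each of length at most $\Delta D+1$. So this length is less than $(p+3)W$.

A shortest $(s_i,t_i)$-path therefore uses at most $p+2$ links. Its links between gadgets trace a walk with at most $p$ edges between the endpoints of $P$. This walk must be $P$, and no link is left over for visiting another terminal. So the path follows its chain. By Proposition~\ref{prop:cross}, it is at least as long as a straight path, with equality only if it is straight.
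\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:undir}]
By Lemma~\ref{lem:straight}, a choice of $k$ shortest paths amounts to a column $\sigma(v)$ for each vertex $v$ and a pair $(x,y)\in R_e$ for each edge $e=(u,v)$. By Proposition~\ref{prop:cross}, the paths are disjoint exactly when each such pair equals $(\sigma(u),\sigma(v))$. So disjoint shortest paths exist if and only if the instance of \CSP{} has a solution.

Finally, replace each of the $O(ND^2)$ links by a path of $W=O(D\log N)$ unit edges. The resulting graph is unweighted and has $O(D^3N\log N)$ vertices.
\end{proof}

\section{Lower Bounds}\label{sec:lb}

\subsection{Monotone Circuits}

We view \CSP{} as a monotone function with an input bit for each edge $uv$ and pair $(x,y)\in[D]^2$. The bit says whether $(x,y)\in R_{uv}$.

\begin{definition}[Haven]
An \emph{$\ell$-haven} in $H$ assigns to each set $S$ of at most $\ell$ vertices a component $\beta(S)$ of $H-S$, such that $S\subseteq S'$ implies $\beta(S')\subseteq\beta(S)$.
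\end{definition}

We first construct sparse patterns whose havens are almost as large as their cutwidth. We then show that a large haven forces large circuits.

\begin{lemma}[Hard Patterns]\label{lem:pattern}
Let $0<\eps\le1/2$ and $r\ge4$. There is a connected graph $H$ with maximum degree at most $3$, with $O(r/\eps^2)$ vertices and cutwidth at most $r+1$, that has a $\lfloor(1-\eps)r\rfloor$-haven.
\end{lemma}
\begin{proof}
Sample $\lceil20r/\eps^2\rceil$ independent uniform pairs from $[r]^2$, and let $X$ be the graph on $[r]$ they form after loops and repeats are discarded. Two fixed disjoint sets of size at least $\eps r/3$ have no edge between them with probability at most $(1-\eps^2/9)^{20r/\eps^2}<3^{-r}$. There are at most $3^r$ pairs of disjoint sets. So we can fix $X$ such that every two such sets are joined by an edge.

Start with $r$ one-vertex paths, called \emph{strands}. For each edge $ij$ of $X$ in turn, append a new vertex to strand $i$ and a new vertex to strand $j$, and join the two by an edge. Call the result $H$. It has the required degree and size. In order of creation, each prefix is left by at most one edge per strand and one further edge.

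Call a subset of $[r]$ \emph{large} if it is connected in $X$ and has size at least $\eps r/3$. Any two large sets intersect or are adjacent. Let $|S|\le(1-\eps)r$, and let $A$ be the set of strands that avoid $S$, so $|A|\ge\eps r$. Then $A$ contains a large set. Otherwise some union of components of $X[A]$ would have size in $[\eps r/3,2\eps r/3)$, and it would have no edge to the rest of $A$, contrary to the choice of $X$.

The strands in large subsets of $A$ therefore all lie in one component of $H-S$. Call it $\beta(S)$. A large set that avoids $S'\supseteq S$ also avoids $S$, so $\beta$ is a haven. To make $H$ connected, keep only its component $\beta(\emptyset)$.
\end{proof}

\begin{lemma}[Havens Force Large Circuits]\label{lem:mono}
Let $H$ be a fixed connected graph with an $\ell$-haven, where $\ell\ge2$. Then monotone circuits for \CSP{} have size $\Omega(D^{\ell+1}/\log^{2\ell}D)$.
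\end{lemma}
\begin{proof}
We define a random yes-instance and a random no-instance, and show that a small circuit cannot tell them apart.

\medskip\noindent\textbf{Test inputs.}
For a uniform $\sigma\colon V(H)\to[D]$, the input $I_\sigma$ has $R_{uv}=\{(\sigma(u),\sigma(v))\}$ for every edge. It is a yes-instance.

Fix a vertex $v_0$, and write $E(v)$ for the edges at $v$. For each $v\in V(H)$ and $x\in[D]$, independently pick a uniform \emph{label} $\lambda(v,x)\in\mathbb F_2^{E(v)}$ whose entries sum to $1$ if $v=v_0$ and to $0$ otherwise. The input $I_\lambda$ has $(x,y)\in R_{uv}$ exactly when $\lambda(u,x)$ and $\lambda(v,y)$ agree on the edge $uv$. It is a no-instance: in a solution, the entries of the chosen labels would cancel in pairs, yet they sum to $1$.

\medskip\noindent\textbf{Good terms.}
A \emph{term} is a map $\alpha\colon S\to[D]$ with $S\subseteq V(H)$ and $|S|\le\ell$. We view it as the set of pairs $(v,\alpha(v))$. Say that $f\colon E(H)\to\mathbb F_2$ has \emph{defect} $z$ if
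\[\sum_{e\in E(v)}f(e)=\mathbf 1[v=v_0]+\mathbf 1[v=z]\qquad\text{for all }v.\]
The term $\alpha$ is \emph{good} for $\lambda$ if some $f$ with a defect in $\beta(S)$ satisfies $f|_{E(v)}=\lambda(v,\alpha(v))$ for all $v\in S$. This depends only on the labels of the pairs in $\alpha$. Let $\eta=2^{-\Delta\ell}$. We need three facts.
\begin{enumerate}
\item[(a)] The empty term is good, and subsets of good terms are good.
\item[(b)] If $uv$ is an edge and $\{(u,x),(v,y)\}$ is good, then $(x,y)\in R_{uv}$ in $I_\lambda$.
\item[(c)] Let $\alpha\subseteq\alpha'$ be terms, and fix labels for $\alpha$ that make it good. Then $\alpha'$ is good with probability at least $\eta$ over the labels of $\alpha'\setminus\alpha$.
\end{enumerate}
For (a), note that $f=0$ has defect $v_0\in\beta(\emptyset)$, and use the haven property. Fact (b) holds because both labels agree with $f$ on $uv$.

For (c), let $S\subseteq S'$ be the domains, and let $f$ with defect $z\in\beta(S)$ witness that $\alpha$ is good. Pick $z'\in\beta(S')\subseteq\beta(S)$, and flip $f$ along a path from $z$ to $z'$ inside $\beta(S)$. The result $f'$ has defect $z'$ and agrees with $f$ on all edges at $S$. Each $v\in S'\setminus S$ differs from $z'$, so $f'|_{E(v)}$ is a possible label. It equals $\lambda(v,\alpha'(v))$ with probability at least $2^{-\Delta}$, independently for each $v$.

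\medskip\noindent\textbf{Approximating a circuit.}
Take a monotone circuit for \CSP{} with $C$ gates. A family of terms \emph{accepts} $\sigma$ if one of its terms is contained in $\sigma$. It \emph{accepts} $\lambda$ if one of its terms is good for $\lambda$. Set $q=\lceil(\ell+1)\eta^{-1}\ln D\rceil$. By Proposition~\ref{prop:sun}, a family of terms with no $q$-sunflower has size at most $K=(\ell+1)!\,q^\ell$.

We assign such a family to every node of the circuit. The input bit for $(x,y)\in R_{uv}$ gets the single term $\{(u,x),(v,y)\}$. The constant $0$ gets no term, and the constant $1$ gets the empty term. At an OR gate, take the union of the two incoming families. At an AND gate, take all unions $\alpha\cup\alpha'$ of a term from each family, and keep those that are terms. In both cases, we then repeatedly replace a $q$-sunflower by its core. There are at most $K^2$ replacements per gate.

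We claim that, except with probability $CK^2D^{-\ell-1}$, every node that is true on $I_\sigma$ has a family that accepts $\sigma$. This holds at the inputs, and is preserved by unions and by passing to cores. It can first fail at an AND gate only if $\sigma$ contains one of at most $K^2$ fixed sets with more than $\ell$ pairs. Each such event has probability at most $D^{-\ell-1}$.

Likewise, except with probability $CK^2D^{-\ell-1}$, every node whose family accepts $\lambda$ is true on $I_\lambda$. By (a) and (b), this can first fail only at a replacement where the core is good and none of the $q$ terms is. Condition on the labels of the core. The $q$ terms are disjoint outside the core, so by (c) this has probability at most $(1-\eta)^q\le D^{-\ell-1}$.

Suppose $CK^2D^{-\ell-1}<\eta$. By the first claim, the output family is nonempty. By (a) and (c), it then accepts $\lambda$ with probability at least $\eta$. By the second claim, the circuit is true on some $I_\lambda$, which is a contradiction. Hence $C\ge\eta D^{\ell+1}/K^2$.
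\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mono-dag}]
Let $\eps=(\log k)^{-1/3}$ and $r=\lfloor(1-c\eps)k\rfloor$ for a large constant $c$. Take $H$ from Lemma~\ref{lem:pattern}. It has $N=O(k/\eps^2)$ vertices, so $N/\log N=O(\eps k)$, with a hidden constant independent of $c$. Theorem~\ref{thm:dag} therefore uses at most $r+1+O(\eps k)\le k$ paths. We pad to exactly $k$.

In that reduction, each input bit of \CSP{} controls one arc. All other arcs are fixed, and so is a topological order with the sources first and the targets last. So a monotone circuit for \kDP{} on $n$ vertices restricts to one for \CSP{} with $D=\Omega_k(n)$. By Lemma~\ref{lem:mono}, its size is $\Omega_k(n^\ell)$ for $\ell=\lfloor(1-\eps)r\rfloor=k-O(\eps k)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mono-undir}]
Take $H$ from Lemma~\ref{lem:pattern} with $\eps=1/2$ and $r=\lfloor ck\log k\rfloor$. For a small enough constant $c>0$, Theorem~\ref{thm:undir} uses at most $k$ paths. Let $G$ be the graph it builds when every relation is $[D]^2$, with $D=\Omega_k(n^{1/3})$, padded to $k$ pairs and $n$ vertices.

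In $\mathrm{DSP}_G$, feed the input bit for $(x,y)\in R_e$ to all edges of the corresponding link, and set all other inputs to $1$. By Lemma~\ref{lem:straight}, the resulting function is \CSP. Lemma~\ref{lem:mono} gives the bound $\Omega_k(D^{\lfloor r/2\rfloor})=n^{\Omega(k\log k)}$.
\end{proof}

\subsection{Unrestricted Algorithms}

\begin{proof}[Proof of Corollary~\ref{cor:hyp}]
Let $\delta$ be small in terms of $\eps$ or $c$, and take $H$ from Hypothesis~\ref{hyp}. Then $w\ge1/\delta$, so the $D^{O(1)}$ cost of the reductions is negligible.

After padding, Theorem~\ref{thm:dag} gives $w\le k\le(1+O(\delta))w$. An $O(n^{(1-\eps)k})$ time algorithm would solve \CSP{} with exponent $(1-\eps)(1+O(\delta))w<(1-\delta)w$. Theorem~\ref{thm:undir} gives $k=O(\delta w)$. An $O(n^{ck})$ time algorithm would solve \CSP{} with exponent $3ck<(1-\delta)w$. Both contradict the choice of $H$.
\end{proof}

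\begin{proof}[Proof of Corollary~\ref{cor:tm}]
Bound the factor $2^{\mathrm{poly}(k)}$ by $2^{O(k^c)}$ with $c\ge1$, and set $b=\lceil t^{1-1/(2c)}\rceil$. Let the machine idle after accepting, and divide its run into $\lceil t/b\rceil$ epochs of $b$ steps.

We enumerate the interval of cells used on each work tape, with total length at most $s$. We also enumerate the state and head positions at each epoch boundary, from the initial configuration to an accepting state. There are $t^{O(t/b)}\le2^{O(\sqrt t\log t)}$ choices. For each choice we build an instance of \CSP.

The \emph{window} of an epoch consists of the used work cells within distance $b$ of a head at the start of the epoch. Choose $B=\Theta(b)$ so that two copies of a window fit in $B$ bits, and let $D=2^B$. Cut the used intervals into $s/B+O(1)$ \emph{pages} of length $B$, where the last page of a tape may be shorter. A window meets $O(1)$ pages.

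Each epoch has a \emph{main} variable, which holds the contents of its window before and after the epoch. We allow only values realized by $b$ steps of the machine that respect the enumerated data. For each page meeting the window, the epoch has two more variables, which hold the page before and after. These two must agree outside the window, and each must agree with the main variable inside it. The ``before'' variable must equal the previous ``after'' variable of that page, or the initial contents if there is none. Restrictions on one variable are absorbed into an incident relation.

The machine accepts if and only if one of these instances has a solution. Each pattern has bounded degree and $N=\Theta(t/b)$ vertices, so $\log N=\Theta(\log t)$. Order the variables by epoch. A prefix is left by at most one edge per page and $O(1)$ other edges, so the cutwidth is $s/B+O(1)$. In both reductions $k=O(N)$, so $k^c=O(\sqrt t)$.

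If $t=o(s\log s)$, then $N/\log N=o(s/B)$. Theorem~\ref{thm:dag} gives $k\le(1+o(1))s/B$ and $n=2^{(1+o(1))B}$, which proves part 1. Theorem~\ref{thm:undir} gives $k=O(t/(b\log t))$ and $n=2^{O(b)}$, which proves part 2.
\end{proof}

\section{Directed Graphs}\label{sec:dir}

We prove Theorem~\ref{thm:dir} through a simple model of computation. There are $2k$ \emph{lanes}, named $i^-$ and $i^+$ for $i\in[k]$. The lanes $i^-$ and $j^+$ are \emph{adjacent} when $i\ne j$, and no other lanes are adjacent. For $k\ge3$ this adjacency graph is connected.

\begin{definition}[Lane Program]
A \emph{lane program} with $T$ steps gives each lane $A$ a nonempty set of states $X_{A,\tau}$ for each $\tau\in[T]$. For $\tau\ge2$ it gives a set of transitions $U_{A,\tau}\subseteq X_{A,\tau-1}\times X_{A,\tau}$, in which every state has a successor. A step may also have one \emph{test}, which is a relation between the current states of two adjacent lanes.

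A \emph{run} of a lane is a sequence of states that follows its transitions. The program \emph{accepts} if the lanes have runs that pass all tests. Its \emph{size} is the total number of states and transitions, plus $|X_{A,\tau}||X_{A',\tau}|$ for each test on lanes $A,A'$ at a step $\tau$.
\end{definition}

\begin{lemma}[Lane Programs $\le$ Disjoint Shortest Paths]\label{lem:lanes}
Acceptance of a lane program with $T$ steps and size $S$ reduces to \kDSP{} in a directed graph with $O(S)$ vertices and arcs, and integer lengths of $O(T+\log S)$ bits. The reduction takes $S\cdot\mathrm{poly}(T,\log S)$ time.
\end{lemma}
\begin{proof}
Each state of each lane at each step gets a \emph{track}. For the two lanes in a test, the tracks are the rows and the columns of the directed crossing gadget for that test. All other tracks are single vertices. We also add vertices $s_i,t_i,o_i$ for each $i\in[k]$. Say that $o_i$ has \emph{height} $0$, the tracks of step $\tau$ have height $\tau$, and the terminals have height $T+1$.

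Let $Z$ be one more than the number of arcs in the gadgets. We add the following \emph{level} arcs. An arc of level $\tau$ joins heights $\tau-1$ and $\tau$, and has length $W_\tau=2^\tau Z$.
\begin{itemize}
\item Lane $i^-$ descends. There are arcs from $s_i$ to the starts of its tracks at step $T$, and from the ends of its tracks at step $1$ to $o_i$. A transition $(x,y)\in U_{i^-,\tau}$ gives an arc from the end of track $y$ to the start of track $x$.
\item Lane $i^+$ ascends. There are arcs from $o_i$ to the starts of its tracks at step $1$, and from the ends of its tracks at step $T$ to $t_i$. A transition $(x,y)\in U_{i^+,\tau}$ gives an arc from the end of track $x$ to the start of track $y$.
\end{itemize}

Let $\Lambda=2\sum_{\tau=1}^{T+1}W_\tau$. A run of $i^-$ and a run of $i^+$ together define an $(s_i,t_i)$-path, which we call \emph{canonical}. Canonical paths exist, and for each $i$ they all have the same length, which is less than $\Lambda+Z$. We show that every shortest $(s_i,t_i)$-path $Q$ is canonical.

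Let $h$ be the lowest height on $Q$. Then $Q$ uses each level above $h$ at least twice. Suppose $Q$ descends at some point after it has ascended. Then it has two consecutive level arcs of which the first ascends and the second descends. They have the same level $\tau>h$. Since $Q$ starts and ends at height $T+1$, it uses this level at least four times. Its length is therefore at least
\[
2\sum_{\tau>h}W_\tau+2W_{h+1}=\Lambda+2\Big(W_{h+1}-\sum_{\tau=1}^{h}W_\tau\Big)=\Lambda+4Z,
\]
which is too long.

So $Q$ first descends and then ascends. A gadget involves only one descending lane and one ascending lane. Hence all descending arcs of $Q$ belong to $i^-$, and all ascending arcs belong to $i^+$. These two lanes never share a gadget, so $Q$ turns at $o_i$. By Proposition~\ref{prop:cross}, it crosses each gadget along a track. Thus $Q$ is canonical.

Canonical paths for different terminal pairs can meet only in gadgets. They meet in a gadget exactly when their states fail its test. So disjoint shortest paths exist if and only if the program accepts.
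\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dir}]
Let $K=2k-1$. We use programs whose states are bit strings, with lengths fixed in advance for each lane and step. In one step, a lane can apply a function to its string or append a guessed bit. A lane can also \emph{send} its last bit to an adjacent lane: the receiver appends a guess, a test compares the two last bits, and the sender deletes its copy.

We keep $K$ registers of $b$ bits in $K$ of the lanes. The remaining lane, the \emph{head}, holds one flag bit. The head can swap contents with an adjacent lane in $O(b)$ steps, by sending bits one at a time. Meanwhile, the two lanes together never hold more than $b+O(1)$ bits. So every step, including its test, has size $O_k(2^b)$. Since the adjacency graph is connected, the head can move next to any given register with $O(k)$ swaps.

Now suppose we are given a predicate for each register. We can require that at least one of them holds, as follows. The head clears its flag and moves next to each register in turn. The register appends the value of its predicate and sends it, and the head ORs it into the flag. A final test demands that the flag is $1$. Such a \emph{check} takes $O_k(b)$ steps and preserves the contents of the registers.

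For \textsf{$K$-OV}, take $b=\lceil\log M\rceil$ and pad each list to $2^b$ vectors by repetition. Register $j$ starts with an arbitrary index into list $j$. For each coordinate, we check that one of the indexed vectors is zero there. The program accepts exactly the yes-instances. It has $T=O_k(db)$ steps and size $O_k(TM)$. Apply Lemma~\ref{lem:lanes}, adding isolated vertices if needed so that there are $O(n)$ arcs. The assumed algorithm then solves \textsf{$K$-OV} in $M^{K-\eps}\mathrm{poly}(d,\log M)$ time.

For a formula $\varphi$ with a path decomposition of width $p$, take $b=\lceil(p+1)/K\rceil$. Process the bags in order, storing each variable of the current bag in its own register bit. When a variable first appears, guess its value into a bit that is not in use. Each clause lies in some bag, and we check it when that bag is current. The program accepts if and only if $\varphi$ is satisfiable. It has $\mathrm{poly}(|\varphi|)$ steps and size $2^{p/K}\mathrm{poly}(|\varphi|)$. So the assumed algorithm decides $\varphi$ in $2^{(1-\eps/K)p}\mathrm{poly}(|\varphi|)$ time.
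\end{proof}

\section{Conclusion}\label{sec:concl}

We showed that, among monotone circuits, the exponent of \cite{FHW80} for DAGs is optimal up to $o(k)$, and the exponent of \cite{LRS26} for general graphs is optimal up to a constant factor. For unrestricted algorithms our results are weaker. In DAGs and undirected graphs they rest on the hardness of short computations, and not on an established conjecture.

\begin{open}
Does an established hypothesis imply that \kDP{} in DAGs needs $n^{k-o(k)}$ time?
\end{open}

Monotone lower bounds do not restrict algebraic algorithms, and we do not claim that $k\log k$ is the true exponent of \kDSP. By Theorem~\ref{thm:undir}, any saving in this exponent gives a proportional saving for all sparse constraint systems. It is natural to ask for the converse.

\begin{open}
If \CSP{} can be solved in $D^{O(N/\log N)}$ time for every pattern of bounded degree, can \kDSP{} be solved in $n^{O(k)}$ time?
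\end{open}

Finally, Theorem~\ref{thm:dir} gives a concrete target for the smallest case it covers.

\begin{open}
Can three disjoint shortest paths in a sparse directed graph be detected in $n^{5+o(1)}$ time?
\end{open}

\end{document}
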